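\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\di}{\diamondsuit}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\supp}{{\mathrm{supp}}\,}

\begin{document}

\title{Symmetrization and foliations of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 52A39; secondary: 53C12}
\keywords{convex body, Minkowski symmetrization, Steiner symmetrization, manifold submetry, Laplacian algebra}

\begin{abstract}
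Symmetrizations of convex bodies are studied without prescribing a subspace or a group. The idempotent, homogeneous, nonexpansive maps that preserve mean width are classified. They correspond one-to-one to the partitions of the sphere into equidistant smooth submanifolds, and act by averaging the support function over the members of the partition. This produces symmetrizations that come from no group. It is also shown that a monotonic, superadditive symmetrization that fixes the unit ball and preserves any one intrinsic volume has as its range the bodies symmetric with respect to such a partition.
\end{abstract}

\maketitle

\section{Introduction}

The symmetrizations named after Steiner, Schwarz, and Minkowski have served since the nineteenth and early twentieth centuries to prove isoperimetric inequalities; see \cite[Chapter~10]{Sch}. Their axiomatic study is much more recent. Bianchi, Gardner, and Gronchi \cite{BGG} considered maps that send convex bodies to bodies symmetric in a given subspace $H$, and characterized Steiner and Minkowski symmetrization among them. This work is continued in \cite{BGG2, BGGK, Sar}. In these characterizations the symmetry is part of the data, which leaves a prior question unanswered. Which notions of symmetry admit a symmetrization at all?

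Since support functions can be averaged over any compact subgroup of $O(n)$, one might expect the answer to be invariance under a group. The true answer is a larger class, already known in Riemannian geometry. By a {\em foliation} we shall mean a partition $\cL$ of $S^{n-1}$ into mutually equidistant compact smooth submanifolds, called leaves. The orbits of a compact group form a foliation, but there are infinitely many foliations that are not of this kind \cite{FKM, Rad}. Write $M_{\cL}$ for the operation of averaging the support function over the leaves of $\cL$. Our main result, Theorem~\ref{main}, is that {\em a map on the convex bodies in $\R^n$, $n\ge2$, is idempotent, homogeneous, nonexpansive, and mean width preserving if and only if it equals $M_{\cL}$ for some foliation $\cL$.} (The terms are defined in Sections~\ref{prelim} and~\ref{props}.) Neither linearity nor any kind of symmetry or smoothness is assumed.

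Both implications require proof. When the leaves are not orbits, it is far from clear that the average of a convex function is convex. We show that it always is, and that $M_{\cL}$ shares with Minkowski symmetrization the property of never decreasing an intrinsic volume. The resulting symmetrizations are new. For instance, the one given by the octonionic Hopf fibration in $\R^{16}$ is not an average of linear images, so it cannot be approximated by iterating classical Minkowski symmetrizations.

Preserving a different intrinsic volume yields no further notions of symmetry. In Theorem~\ref{general}, which applies to Steiner and Schwarz symmetrization, we prove that {\em if a symmetrization $\di$ is monotonic and superadditive, fixes the unit ball, and preserves an intrinsic volume $V_j$, then there is a foliation $\cL$ such that its range is the class of $\cL$-symmetric bodies and $\di K\subset M_{\cL}K$ for all $K$.} For $j=1$ every foliation occurs. We do not determine which ones occur for $j\ge2$.

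The closest earlier results are \cite[Theorems~7.4, 9.1, and~9.2]{BGG}. Under different hypotheses, they give the inclusion and the characterization above when the symmetry is reflection in a prescribed subspace. The theory of Minkowski endomorphisms \cite{Dor, Kid} treats additive maps that commute with all rotations. On the geometric side, Lytchak and Radeschi \cite{LR} showed that averaging over leaves commutes with the Laplacian, and Mendes and Radeschi \cite{MR1, MR2} described foliations algebraically. We rely on the latter description. Convex sets that are unions of leaves were studied by Mendes \cite{Men}.

Section~\ref{prelim} collects background, and Section~\ref{props} lists the properties of symmetrizations that we use. The maps $M_{\cL}$ are constructed in Section~\ref{new} and characterized in Section~\ref{char}. Section~\ref{other} treats the other intrinsic volumes, and Section~\ref{problems} contains open problems.

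\section{Preliminaries}\label{prelim}

Let $n\ge2$. We write $o$ for the origin and $B^n$ for the unit ball in $\R^n$. The unit sphere $S=S^{n-1}$ carries the geodesic distance $d$, the invariant probability measure $\sigma$, and the Laplacian $\Delta_S$. The space of spherical harmonics of degree $k$ is $\cH_k$. On it $-\Delta_S$ has the eigenvalue $\lambda_k=k(k+n-2)$.

The class of {\em convex bodies}, that is, compact convex sets with interior points, is $\cK^n_n$. The support function of a nonempty compact set $K$ is $h_K$. Hausdorff distance between convex sets is $\|h_K-h_L\|_\infty$, the norm being taken on $S$. The intrinsic volumes $V_1,\dots,V_n$ are strictly increasing on $\cK^n_n$, and $V_1(K)$ is proportional to the mean width $2\int h_K\,d\sigma$. For $j\in\{2,\dots,n\}$, put
$$W_j(K,L)=\frac1n\int_S h_L\,dS_{j-1}(K,\cdot),$$
where $S_{j-1}(K,\cdot)$ is the area measure of order $j-1$. Then $W_j(K,K)$ is proportional to $V_j(K)$, and for $K,L\in\cK^n_n$,
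\begin{equation}\label{mink}
W_j(K,L)^j\ge W_j(K,K)^{j-1}\,W_j(L,L),
\end{equation}
with equality only if $K$ and $L$ are homothetic \cite[Sections~7.4 and~7.6]{Sch}.

If $\cV\subset C(S)$ is a vector lattice containing the constants, its closure in $L^2(\sigma)$ is $L^2(\Sigma)$, where $\Sigma$ is the $\sigma$-algebra generated by $\cV$. The orthogonal projection onto this space is the conditional expectation with respect to $\Sigma$. We call it the conditional expectation {\em associated with} $\cV$.

\begin{lem}\label{major}
Let $E$ be the conditional expectation associated with $\cV$. Suppose that $f\in C(S)$, $g\in\cV$, and
$$\int\max\{g,\phi\}\,d\sigma\le\int\max\{f,\phi\}\,d\sigma\quad\text{for all }\phi\in\cV.$$
Then $g\le Ef$ almost everywhere.
\end{lem}

\begin{proof}
The inequality extends to all $\phi\in L^2(\Sigma)$. Given $A\in\Sigma$, let $\phi=-c$ on $A$ and $\phi=c$ elsewhere, with $c$ large. This gives $\int_Ag\,d\sigma\le\int_Af\,d\sigma=\int_AEf\,d\sigma$.
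\end{proof}

A {\em foliation} $\cL$ is a partition of $S$ into compact smooth submanifolds, the {\em leaves}, such that for each leaf $L$ the function $d(\cdot,L)$ is constant on every leaf. A leaf may be disconnected, its components having equal dimension, and different leaves may have different dimensions. These are the partitions into fibers of the {\em manifold submetries} of \cite{MR1}. A function on $S$ is {\em basic} if it is constant on each leaf. A set in $\R^n$ is {\em $\cL$-symmetric} if it is a union of sets $tL$ with $t\ge0$ and $L\in\cL$. Since $h_L=\cos d(\cdot,L)$ is basic, a compact convex set is $\cL$-symmetric if and only if its support function is basic.

An algebra of real polynomials on $\R^n$ is {\em Laplacian} if it contains $|x|^2$ and is invariant under the Euclidean Laplacian $\Delta$. The next statement combines \cite[Theorem~A]{MR1} with the theorem of \cite{MR2} that every Laplacian algebra is maximal.

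\begin{prop}[Mendes and Radeschi]\label{MR}
The homogeneous polynomials that are basic for a foliation generate a Laplacian algebra that separates the leaves. Conversely, the common level sets in $S$ of any Laplacian algebra form a foliation.
\end{prop}

Let $E_{\cL}$ be the conditional expectation associated with the continuous basic functions. For almost all $u$, the value $E_{\cL}f(u)$ is the mean of $f$ over the leaf through $u$ \cite{LR, MR1}. Call a conditional expectation $E$ on $L^2(\sigma)$ an {\em averaging operator} if $E\cH_k\subset\cH_k$ for all $k$.

An averaging operator is positive and contracts the supremum norm, so it maps $C(S)$ into itself. Hence $Ef(u)=\int f\,d\mu_u$ for probability measures $\mu_u$ on $S$. For $t\ge0$, let $\mu_{tu}$ be the image of $\mu_u$ under $v\mapsto tv$. The formula $Ef(x)=\int f\,d\mu_x$ extends $E$ to $C(\R^n)$. If $Ef=f$, then $E(fg)=fEg$ for all $g$. In particular $E(f^2)=f^2$, so
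\begin{equation}\label{const}
Ef=f\quad\Longrightarrow\quad f=f(x)\ \text{ on }\ \supp\mu_x.
\end{equation}
Every polynomial is a sum of terms $|x|^{2l}p$ with $p$ homogeneous and harmonic. It follows that $E$ maps homogeneous polynomials to homogeneous polynomials of the same degree and commutes with $\Delta$ on them. Thus
$$\cA=\{p: p\text{ is a polynomial and }Ep=p\}$$
is a graded Laplacian algebra.

\begin{lem}\label{corr}
The map $\cL\mapsto E_{\cL}$ is a bijection from foliations to averaging operators, and $E_{\cL}(C(S))$ is the space of continuous basic functions.
\end{lem}

\begin{proof}
Given $\cL$, restrict the algebra in Proposition~\ref{MR} to $S$. By the Stone--Weierstrass theorem, the restrictions are uniformly dense in the continuous basic functions. They form a $\Delta_S$-invariant space, because $\Delta_Sp=\Delta p-\lambda_mp$ on $S$ when $p$ is homogeneous of degree $m$. This space is therefore the sum of its intersections with the $\cH_k$. So $E_{\cL}$ is an averaging operator with the stated range, and this range determines $\cL$.

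Given an averaging operator $E$, the level sets of $\cA$ form a foliation $\cL$. The restrictions of $\cA$ are dense both in the range of $E$ and in the continuous basic functions. Hence $E=E_{\cL}$.
\end{proof}

\section{Symmetrization: Properties and known examples}\label{props}

By a {\em symmetrization} we mean a map $\di:\cK^n_n\to\cK^n_n$ that is {\em idempotent} and {\em homogeneous}, that is,
$$\di(\di K)=\di K\quad\text{and}\quad\di(tK)=t\,\di K\quad\text{for all }K\in\cK^n_n\text{ and }t>0.$$
Its range is the class of bodies that it fixes. We consider the following further properties, each required for all $K,L\in\cK^n_n$.

\smallskip

1. ({\em Monotonic})\quad $K\subset L$ implies $\di K\subset\di L$.

2. ({\em $V_j$-preserving})\quad $V_j(\di K)=V_j(K)$.

3. ({\em Superadditive})\quad $\di K+\di L\subset\di(K+L)$.

4. ({\em Nonexpansive})\quad $\|h_{\di K}-h_{\di L}\|_\infty\le\|h_K-h_L\|_\infty$.

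\smallskip

Minkowski symmetrization in a subspace has all four properties, with $j=1$. So does Minkowski--Blaschke symmetrization, and more generally the average of $h_K$ over a compact subgroup of $O(n)$. Steiner and Schwarz symmetrization have the first three, with $j=n$. For any $j$, so does the map that replaces $K$ by the ball centered at $o$ with the same $V_j$. All these maps fix $B^n$.

\section{New examples of symmetrizations}\label{new}

In this section $E=E_{\cL}$ for a foliation $\cL$, and $\cA$ is its algebra of fixed polynomials. For polynomials $p$ and $q$, let $\langle p,q\rangle=(p(\partial)q)(o)$ be the Fischer inner product, for which $p(\partial)$ is the adjoint of multiplication by $p$. The spaces $|x|^{2l}\cH_k$ are mutually orthogonal for this product. On each of them it is a multiple of the $L^2(\sigma)$ product, by irreducibility. Therefore $E$ is self-adjoint for it.

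\begin{lem}\label{commute}
If $\phi,g\in\cA$ and $p$ is a polynomial, then
\begin{equation}\label{comp}
E(p\circ\nabla\phi)=(Ep)\circ\nabla\phi
\end{equation}
and
\begin{equation}\label{field}
E\bigl(\nabla p\cdot((\nabla g)\circ\nabla\phi)\bigr)=\nabla(Ep)\cdot((\nabla g)\circ\nabla\phi).
\end{equation}
\end{lem}

\begin{proof}
If $f\in\cA$ and $q$ is a polynomial, then
$$\langle E(p(\partial)f),q\rangle=\langle f,p\,Eq\rangle=\langle f,Ep\,Eq\rangle=\langle f,(Ep)q\rangle=\langle(Ep)(\partial)f,q\rangle.$$
Thus $E(p(\partial)f)=(Ep)(\partial)f$. Apply this to the powers of $\phi$. Since $E$ commutes with multiplication by $\phi$, we obtain
$$E\bigl(e^{-t\phi}p(\partial)e^{t\phi}\bigr)=e^{-t\phi}(Ep)(\partial)e^{t\phi}$$
as formal power series in $t$. If $p$ is homogeneous of degree $m$, the coefficients of $t^m$ give \eqref{comp}.

For \eqref{field}, we may assume that $g$ is homogeneous of degree $m\ge1$. Multiplication by $g$ commutes with $E$, and hence so does its adjoint $g(\partial)$. Consequently each coefficient of the power series
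$$p\mapsto e^{-t\phi}g(\partial)(e^{t\phi}p)-p\,e^{-t\phi}g(\partial)e^{t\phi}$$
is an operator commuting with $E$. By Leibniz's rule, the coefficient of $t^{m-1}$ is $p\mapsto\nabla p\cdot((\nabla g)\circ\nabla\phi)$.
\end{proof}

\begin{thm}\label{convex}
If $h:\R^n\to\R$ is convex, then so is $Eh$.
\end{thm}

\begin{proof}
On a ball $RB^n$, the function $h$ is a uniform limit of polynomials that are convex on $RB^n$. So we may assume that $h$ is such a polynomial. Let $\phi=Eh$, let $x,z\in RB^n$, and put $\eta=\nabla\phi(x)$. We must show that
\begin{equation}\label{goal}
\phi(z)-\phi(x)\ge\eta\cdot(z-x).
\end{equation}
We do this by constructing a coupling of $\mu_x$ and $\mu_z$.

For $a\in\R^n$, let $e_{m,a}(y)=(a\cdot y)^m/m!$. Then $\langle p,e_{m,a}\rangle=p(a)$ whenever $p$ is homogeneous of degree $m$, so
$$k(a,b):=\int e^{a\cdot y}\,d\mu_b(y)=\sum_{m\ge0}\langle Ee_{m,a},e_{m,b}\rangle.$$
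Hence $k$ is symmetric. In each variable it is a series of members of $\cA$ that converges locally uniformly together with its derivatives.

Fix $t>0$. By \eqref{comp}, the map $t\nabla\phi$ carries $\mu_x$ to $\mu_{t\eta}$. With \eqref{const}, this gives
\begin{align*}
\int e^{t\nabla\phi(y)\cdot w}\,d\mu_z(w)&=k(t\nabla\phi(y),z)=k(t\eta,z)&&\text{for }y\in\supp\mu_x,\\
\int e^{t\nabla\phi(y)\cdot w}\,d\mu_x(y)&=k(w,t\eta)=k(t\eta,z)&&\text{for }w\in\supp\mu_z.
\end{align*}
Write $\kappa=k(\cdot,z)$. The probability measure
$$d\pi(y,w)=\kappa(t\eta)^{-1}e^{t\nabla\phi(y)\cdot w}\,d\mu_x(y)\,d\mu_z(w)$$
therefore has marginals $\mu_x$ and $\mu_z$. By the convexity of $h$,
$$\phi(z)-\phi(x)=\int(h(w)-h(y))\,d\pi\ge\int\nabla h(y)\cdot w\,d\pi-\int\nabla h(y)\cdot y\,d\mu_x(y).$$
The last integral is $\eta\cdot x$, because $E$ preserves degrees. For the preceding one, integrate first in $w$ and then apply \eqref{field}, with $t\phi$ in place of $\phi$, to each term of the series for $\kappa$. This yields
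$$\int\nabla h(y)\cdot w\,d\pi=\frac1{\kappa(t\eta)}\int\nabla h(y)\cdot(\nabla\kappa)(t\nabla\phi(y))\,d\mu_x(y)=\frac{\eta\cdot(\nabla\kappa)(t\eta)}{\kappa(t\eta)}.$$
The right-hand side is the derivative in $t$ of $\log\int e^{t\eta\cdot w}d\mu_z(w)$. As $t\to\infty$, it tends to $\max\{\eta\cdot w:w\in\supp\mu_z\}$. So \eqref{goal} holds whenever $z\in\supp\mu_z$.

Such points $z$ are dense. Indeed, if $U\subset S$ is open, then $N=\{u:\mu_u(U)=0\}$ is measurable for the $\sigma$-algebra of $E$, so $\sigma(N\cap U)=\int_N\mu_u(U)\,d\sigma(u)=0$. Letting $U$ run through a countable base shows that $u\in\supp\mu_u$ for almost all $u$. Now \eqref{goal} follows for all $z$ by continuity.
\end{proof}

We can now define the {\em Minkowski symmetral} $M_{\cL}K$ of a nonempty compact convex set $K$ by
$$h_{M_{\cL}K}=E_{\cL}h_K.$$
The map $M_{\cL}$ is Minkowski additive and monotonic, and it takes balls to balls of the same radius. Hence it maps $\cK^n_n$ into itself. It is a symmetrization with properties 1--4 for $j=1$, and its range is the class of $\cL$-symmetric bodies.

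\begin{cor}\label{increase}
For $K\in\cK^n_n$ and $j\in\{1,\dots,n\}$, we have $V_j(M_{\cL}K)\ge V_j(K)$.
\end{cor}

\begin{proof}
We first claim that $J=\det D^2\phi$ belongs to $\cA$ whenever $\phi\in\cA$. Suppose that $D^2\phi\ge cI$ with $c>0$, so that $\nabla\phi$ is a diffeomorphism of $\R^n$. For continuous $\psi$ with compact support, \eqref{comp} gives
$$\int(\psi\circ\nabla\phi)J\,dx=\int\psi\,dx=\int E\psi\,dx=\int E(\psi\circ\nabla\phi)\,J\,dx=\int(\psi\circ\nabla\phi)\,EJ\,dx.$$
Thus $EJ=J$. Among the members of $\cA$ of degree at most $2N$, this applies to a neighborhood of $|x|^2+|x|^{2N}$. Since $EJ-J$ depends polynomially on $\phi$, the claim follows.

Let $j\ge2$. By approximation, we may assume that $h_K$ is a finite sum of spherical harmonics. Let $F=M_{\cL}K$. Near $S$, the function $h_F$ is a $C^2$-limit of members of $\cA$, so $\det(I+tD^2h_F)$ is basic for all $t$. Its coefficients are, up to constant factors, the densities of the area measures of $F$. Therefore $W_j(F,K)=W_j(F,F)$, and \eqref{mink} gives $V_j(F)\ge V_j(K)$.
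\end{proof}

\begin{ex}\label{cliff}
{\em Let $P_0,\dots,P_m$ be pairwise anticommuting symmetric involutions of $\R^{2l}$, where $l>m+1$. The level sets of $u\mapsto(P_0u\cdot u,\dots,P_mu\cdot u)$ form a foliation $\cL$. If $m\notin\{1,2,4\}$, its leaves are not the orbits of a group of isometries \cite{Rad}. The range of $M_{\cL}$ is then not the class of bodies invariant under any subgroup of $O(2l)$. The inhomogeneous isoparametric families of \cite{FKM} give further examples.\qed}
\end{ex}

\begin{ex}\label{hopf}
{\em Identify $\R^{16}$ with the space of pairs of octonions. The unit spheres of the octonionic lines $\ell_m=\{(x,mx)\}$ and $\ell_\infty=\{(0,y)\}$ form a foliation $\cL$. Here $h_{M_{\cL}K}(u)$ is half the mean width, within the line through $u$, of the projection of $K$ on that line. We claim that there is no positive measure $\nu$ on the linear maps such that
$$h_{M_{\cL}K}(u)=\int h_K(Au)\,d\nu(A)\quad\text{for all }K\text{ and }u.$$

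Suppose that there is. By continuity the formula holds for $K=B^{16}\cap\ell^\perp$, where $\ell$ is any octonionic line. The left-hand side then vanishes on $\ell$, so $A\ell\subset\ell$ for almost all $A$. Taking $\ell_0$, $\ell_\infty$, and the $\ell_m$ with $m$ in a basis containing $1$, we find that $A(x,y)=(Cx,Cy)$, where $C(mx)=mC(x)$ for all $m$ and $x$. Thus $C(x)=xc$, where $(mx)c=m(xc)$ for all $m$ and $x$, and so $c$ is real. Hence $M_{\cL}$ maps nondegenerate segments to segments of the same length. This is impossible, since an $\cL$-symmetric set other than $\{o\}$ contains a $7$-sphere.\qed}
\end{ex}

\section{Characterization of Minkowski symmetrizations}\label{char}

Until Theorem~\ref{main}, we assume that $\di$ is a nonexpansive, mean width preserving symmetrization.

If $r\ge0$, then $h_{\di(K+rB^n)}\le h_{\di K}+r$. Both sides have the same integral, so they are equal. We may therefore define
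$$T(h_K-r)=h_{\di K}-r,\qquad K\in\cK^n_n,\ r\ge0.$$
The functions $h_K-r$ include $C^2(S)$, and $T$ is nonexpansive on them. So $T$ extends to a nonexpansive map on $C(S)$. This map is idempotent and positively homogeneous, preserves integrals, and commutes with the addition of constants. It takes support functions of nonempty compact convex sets to such support functions.

The map $T$ is also monotonic, by an observation of Crandall and Tartar \cite{CT}. If $f\le g$ and $r=\|g-f\|_\infty$, then $\|f+r-g\|_\infty\le r$, whence $Tf+r\le Tg+r$.

Let $\cC$ be the set of fixed points of $T$. If $Tf\ge f$ or $Tf\le f$, then $f\in\cC$, since integrals are preserved. Hence $\cC$ is closed under maxima and minima. Define
$$u\preceq v\quad\Longleftrightarrow\quad f(u)\le f(v)\ \text{ for all }f\in\cC,$$
and let $U(u)=\{v:u\preceq v\}$. Each member of $\cC$ is a uniform limit of functions $h_G-r$ with $\di G=G$, so the support functions of fixed bodies already determine $\preceq$. By the lattice version of the Stone--Weierstrass theorem, $\cC$ consists of all continuous functions that are increasing for $\preceq$. A set $U\subset S$ is an {\em upper set} if $U(u)\subset U$ for all $u\in U$.

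\begin{lem}\label{upper}
If $g\in C(S)$ and $u\in S$, then $Tg(u)\ge\min_{U(u)}g$. If $U$ is a nonempty closed upper set, then $h_U=\cos d(\cdot,U)$ belongs to $\cC$.
\end{lem}

\begin{proof}
Let $c<\min_{U(u)}g$. For each $v$ in the compact set $\{g\le c\}$, we have $u\not\preceq v$. So there is an $f_v\in\cC$ with $f_v(u)=c$ and $f_v(v)<\min_Sg$. The minimum of $c$ and finitely many $f_v$ is a function $f\in\cC$ with $f\le g$ and $f(u)=c$. Thus $Tg(u)\ge c$.

It follows that $Th_U\ge1$ on $U$. As $Th_U$ is the support function of a convex subset of $B^n$, this subset contains $U$. Hence $Th_U\ge h_U$, and $h_U\in\cC$.
\end{proof}

\begin{lem}\label{equiv}
The relation $\preceq$ is an equivalence relation.
\end{lem}

\begin{proof}
Call $y$ {\em maximal} if $y\preceq y'$ implies $y'\preceq y$. We must show that every point is maximal. We first prove the following claim.

\smallskip
{\em If $U$ is a closed upper set, $u\notin U$, and $y\in U$ is nearest to $u$, then $y$ is maximal.}
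\smallskip

We may replace $U$ by $U(y)$. If the claim fails, there are a point $y'\in U$ and a fixed body $G$ such that $g=h_G$ satisfies
$$g(y)=m-2\delta<m+2\delta=g(y')$$
for some $m$ and $\delta$. Let $U'=U\cap\{g\le m\}$. Move $u$ toward $y$ along a shortest geodesic. This makes $y$ the unique nearest point and makes $\theta=d(u,y)\in(0,\pi/2)$ as small as we please. We may thus assume that $g(u)<m-\delta$, and that $g>m-\delta$ at all points within distance $\theta$ of $U\setminus U'$.

For small $\ee>0$, the function
$$h_F=\cos\theta+\ee(g-m+\delta)$$
is the support function of a fixed body $F$ in the interior of $B^n$. Put
$$K=\conv(F\cup U')\quad\text{and}\quad K^+=\conv(F\cup U).$$
By Lemma~\ref{upper}, $K^+$ is fixed. So $F\subset\di K\subset K^+\subset B^n$. Also $y'\in K^+\setminus K$.

Let $v\in U(u)$. Since $h_U$ is increasing, $d(v,U)\le\theta$. If $v$ is within distance $\theta$ of $U'$, then $h_K(v)\ge\cos\theta$. Otherwise $g(v)>m-\delta$, and again $h_K(v)\ge h_F(v)\ge\cos\theta$. Lemma~\ref{upper} now gives $h_{\di K}(u)\ge\cos\theta$.

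Since $h_F(u)<\cos\theta$, the only point $x\in K^+$ with $x\cdot u\ge\cos\theta$ is $y$. Hence $y\in\di K$. Then the increasing function $h_{\di K}$ equals $1$ on $U=U(y)$, which forces $U\subset\di K$. So $\di K=K^+$ properly contains $K$, contradicting the preservation of mean width. This proves the claim.

Let $N$ be the set of points that are not maximal. Suppose that $v\preceq v'$ and $g(v)<g(v')$, where $g\in\cC$. For any $w$, Lemma~\ref{upper} gives
$$d(v',U(w))\le d(v,U(w))\le d(v,w).$$
So if $w$ is close to $v$, then $g(w')>g(w)$ for some $w'\in U(w)$. Thus $N$ is open.

Each $g\in\cC$ is locally constant on $N$. Otherwise there would be $u$ and $v$, arbitrarily close to a point of $N$, with $g(u)<g(v)$. A point of the upper set $\{g\ge g(v)\}$ nearest to $u$ would then lie in $N$, contrary to the claim.

Consequently all $g\in\cC$ are constant on the closure of any component of $N$. This closure then lies in $N$, so the component is open and closed, and equals $S$. But then $\cC$ consists of constants and every point is maximal. Therefore $N$ is empty.
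\end{proof}

Let $L_u$ be the equivalence class of $u$. Now $\cC$ is the space of all continuous functions that are constant on the classes. Let $E$ be the associated conditional expectation. For $f\in C(S)$ and $\phi\in\cC$, we have $\max\{Tf,\phi\}\le T\max\{f,\phi\}$. So $Tf\le Ef$ almost everywhere by Lemma~\ref{major}, and since the integrals agree, $Tf=Ef$.

In particular, $T$ is linear, and $Tf(u)=\int f\,d\mu_u$ for a probability measure $\mu_u$. As in \eqref{const}, $\mu_u$ is supported in $L_u$. By Lemma~\ref{upper}, the classes are mutually equidistant.

Nothing so far guarantees that the classes are smooth. This will follow from the next lemma. Its proof shows that the measures $\mu_u$ are transported into each other along shortest geodesics, as in the metric measure foliations of \cite{GKMS}.

\begin{lem}\label{gradient}
If $f\in C^1(S)$, then $Tf$ is Lipschitz and $|\nabla Tf|\le T|\nabla f|$ almost everywhere, the gradients being taken on $S$.
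\end{lem}

\begin{proof}
Suppose that $d(u,v)=d(L_u,L_v)=2\alpha\in(0,\pi)$, and let $w$ be the midpoint of $u$ and $v$. By equidistance, $L_w$ is at distance $\alpha$ from both $L_u$ and $L_v$.

Let $p\in L_w$, and let $y\in L_u$ and $z\in L_v$ be any points nearest to $p$. Since $d(y,z)\ge2\alpha$, the point $p$ is their midpoint, that is,
$$y+z=2(\cos\alpha)p.$$
Hence $y=y(p)$ and $z=z(p)$ are unique, and so depend continuously on $p$. They are linearly independent, so there is a continuous map $Y:L_w\to\R^n$ with
$$Y(p)\cdot y(p)=f(y(p))\quad\text{and}\quad Y(p)\cdot z(p)=-f(z(p)).$$

Let $h_\ee$ be the support function of $\{p+\ee Y(p):p\in L_w\}$. The right derivative of $h_\ee(q)$ at $\ee=0$ is the maximum of $Y(p)\cdot q$ over the points $p\in L_w$ nearest to $q$. It therefore equals
$$f(q)\ \text{ on }L_u,\qquad-f(q)\ \text{ on }L_v,\qquad\frac{f(y(q))-f(z(q))}{2\cos\alpha}\ \text{ on }L_w.$$
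The difference quotients are bounded by $\max|Y|$. Since $Th_\ee$ is a support function,
$$2(\cos\alpha)\,Th_\ee(w)\le Th_\ee(u)+Th_\ee(v).$$
Equality holds at $\ee=0$, because $Th_0=h_0=\cos d(\cdot,L_w)$. Differentiating, we get
$$\int\bigl(f(y(p))-f(z(p))\bigr)\,d\mu_w(p)\le Tf(u)-Tf(v).$$
Replacing $f$ by $-f$ shows that this is an equality. If $\omega$ is the modulus of continuity of $|\nabla f|$, it follows that
$$|Tf(u)-Tf(v)|\le2\alpha\bigl(T|\nabla f|(w)+\omega(\alpha)\bigr).$$

For arbitrary nearby points $u$ and $v$ in different classes, we may replace $v$ by a point of $L_v$ nearest to $u$. This does not change $Tf(v)$ or increase $d(u,v)$. The lemma follows, since $T|\nabla f|$ is continuous.
\end{proof}

\begin{thm}\label{main}
A map $\di:\cK^n_n\to\cK^n_n$ is a nonexpansive, mean width preserving symmetrization if and only if $\di=M_{\cL}$ for some foliation $\cL$. This foliation is unique.
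\end{thm}

\begin{proof}
Sufficiency was proved in Section~\ref{new}. For necessity, Lemma~\ref{gradient} gives
$$\|\nabla Ef\|_2\le\|\nabla f\|_2\quad\text{for }f\in C^1(S).$$
Hence $E$ is a projection of norm one on the Sobolev space $H^1(S)$, with the squared norm $\|f\|_2^2+\|\nabla f\|_2^2$. It is therefore self-adjoint on $H^1(S)$ as well as on $L^2(\sigma)$. For $X\in\cH_k$ and $Z\in\cH_l$, we obtain
\begin{align*}
(1+\lambda_l)(EX,Z)_{L^2}&=(EX,Z)_{H^1}=(X,EZ)_{H^1}\\
&=(1+\lambda_k)(X,EZ)_{L^2}=(1+\lambda_k)(EX,Z)_{L^2}.
\end{align*}
So $(EX,Z)_{L^2}=0$ when $k\ne l$, and $E$ is an averaging operator. By Lemma~\ref{corr}, $E=E_{\cL}$ for a unique foliation $\cL$, and then $\di=M_{\cL}$.
\end{proof}

Each of the four assumptions is needed. The map $K\mapsto\frac23K+\frac13(-K)$ lacks only idempotence, and $K\mapsto\conv(K\cup(-K))$ fails only to preserve mean width. Minkowski symmetrization in a hyperplane that misses $o$ lacks only homogeneity. The map that fixes $o$-symmetric bodies and sends every other body to the ball centered at $o$ with the same mean width fails only to be nonexpansive.

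Theorem~\ref{main} also characterizes foliations purely in terms of convexity.

\begin{cor}
A conditional expectation on $L^2(\sigma)$ maps support functions to support functions if and only if it equals $E_{\cL}$ for some foliation $\cL$.
\end{cor}

\begin{proof}
Such an operator is linear and monotonic and fixes the constants, so it induces a map of $\cK^n_n$ into itself. This map satisfies the hypotheses of Theorem~\ref{main}. The converse is Theorem~\ref{convex}.
\end{proof}

\section{Symmetrizations preserving other intrinsic volumes}\label{other}

\begin{thm}\label{general}
Let $j\in\{1,\dots,n\}$, and let $\di$ be a monotonic, superadditive, $V_j$-preserving symmetrization with $\di B^n=B^n$. Then there is a unique foliation $\cL$ such that the range of $\di$ is the class of $\cL$-symmetric convex bodies. Moreover,
$$\di K\subset M_{\cL}K\quad\text{for all }K\in\cK^n_n.$$
\end{thm}

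\begin{proof}
We have $\di K+rB^n\subset\di(K+rB^n)$ for $r>0$. If $j=1$, equality must hold. With monotonicity, this makes $\di$ nonexpansive, and Theorem~\ref{main} applies.

Let $j\ge2$. Then $V_j(\di K+rB^n)\le V_j(K+rB^n)$. Both sides are polynomials in $r$ with the same leading term, and the coefficients of $r^{j-1}$ give
\begin{equation}\label{width}
V_1(\di K)\le V_1(K).
\end{equation}

If $\di K\supset K$ or $\di K\subset K$, then $K$ is fixed. So the class of fixed bodies is closed under sums, dilations, and convex hulls of unions of two members. The differences of support functions of fixed bodies thus form a vector lattice $\cV$ containing the constants. Let $E$ be the associated conditional expectation.

Let $\phi=h_{F_1}-h_{F_2}$, where $F_1$ and $F_2$ are fixed. Then
$$\conv\bigl((\di K+F_2)\cup F_1\bigr)\subset\di\,\conv\bigl((K+F_2)\cup F_1\bigr).$$
By \eqref{width}, it follows that $\int\max\{h_{\di K},\phi\}\,d\sigma\le\int\max\{h_K,\phi\}\,d\sigma$. Lemma~\ref{major} gives
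\begin{equation}\label{below}
h_{\di K}\le Eh_K\quad\text{almost everywhere}.
\end{equation}
In particular, $K$ is fixed if and only if $Eh_K=h_K$. By Lemma~\ref{corr}, it remains to show that $E$ is an averaging operator. For this we use the following claim.

\smallskip
{\em If $S_{j-1}(K,\cdot)$ has a continuous density $\rho$ with $E\rho=\rho$, then $\di K$ is a translate of $K$.}
\smallskip

Indeed, \eqref{below} and the self-adjointness of $E$ give $W_j(K,\di K)\le W_j(K,K)$. Since $V_j(\di K)=V_j(K)$, equality holds in \eqref{mink}. So $\di K$ is a homothet of $K$ with the same $V_j$, which proves the claim.

Apply the claim to $K=B^n+y$. By \eqref{below}, $E$ maps the linear function $u\mapsto y\cdot u$ to a function that dominates a linear function. Both have mean zero, so they coincide. Thus $E\cH_1\subset\cH_1$, and $E$ commutes with the orthogonal projection onto $\cH_1$.

Let $R$ be the bounded self-adjoint operator on $L^2(\sigma)$ that vanishes on $\cH_1$ and inverts $\Delta_S+n-1$ on $\cH_1^\perp$. Let $\phi$ be the component in $\cH_1^\perp$ of a member of $\cV$. Then $\phi$ is Lipschitz and $E\phi=\phi$.

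For $h$ near $1$ in $C^{2,1/2}(S)$, let $s(h)$ be the normalized elementary symmetric function of order $j-1$ of the eigenvalues of $\nabla^2h+hI$. Up to a constant factor, this is the density of $S_{j-1}(K,\cdot)$ for the body $K$ with $h_K=h$. So $s(h)$ is orthogonal to $\cH_1$. We regard $s$ as a smooth map from a neighborhood of $1$ in $C^{2,1/2}(S)\cap\cH_1^\perp$ to $C^{0,1/2}(S)\cap\cH_1^\perp$. Its derivative at $1$ is
$$\frac{j-1}{n-1}(\Delta_S+n-1),$$
which is an isomorphism by Schauder theory. By the inverse function theorem, for small $\ee$ there is a convex body $K_\ee$ with $h_{K_\ee}\in\cH_1^\perp$,
$$s(h_{K_\ee})=1+\ee\phi,\quad\text{and}\quad h_{K_\ee}=1+\ee\,\frac{n-1}{j-1}R\phi+o(\ee).$$

By the claim, a translate of $K_\ee$ is fixed by $\di$. Its support function is fixed by $E$, and hence so is the component $h_{K_\ee}$ of that function in $\cH_1^\perp$. Letting $\ee\to0$ gives $ER\phi=R\phi$.

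By density, $R$ maps the range of $E$ into itself. Being self-adjoint, it commutes with $E$. The spaces $\cH_k$ are the eigenspaces of $R$ for distinct eigenvalues, so $E\cH_k\subset\cH_k$ for all $k$.
\end{proof}

For Steiner symmetrization in a hyperplane $H$, the leaves of $\cL$ are the orbits of the reflection in $H$, and the inclusion is the classical one between the Steiner and Minkowski symmetrals. For Schwarz symmetrization, the leaves are spheres and $M_{\cL}$ is Minkowski--Blaschke symmetrization.

\section{Open problems}\label{problems}

\begin{prob}
Which foliations occur in Theorem~\ref{general} when $j=n$? Are the leaves always the orbits of a closed group generated by reflections in hyperplanes?
\end{prob}

\begin{prob}
Which foliations occur in Theorem~\ref{general} when $1<j<n$?
\end{prob}

For every $j$, the foliation by points and the foliation with a single leaf both occur.

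\begin{prob}
If homogeneity is dropped in Theorem~\ref{main}, is $\di$ still conjugate by a translation to some $M_{\cL}$?
\end{prob}

\end{document}
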